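\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\rgb}{\mathcal{R}_{\rm GB}}
\newcommand{\Mirr}{M_{\rm irr}}
\newcommand{\head}[1]{\medskip\noindent{\bf\em #1}}

\begin{document}

\title{Beyond CLAP for modified gravity: an area bound for scalar instabilities in binary black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Einstein-scalar-Gauss-Bonnet gravity, a Schwarzschild black hole of mass $M$ is unstable when the coupling exceeds $\eta_*M^2$, with $\eta_*\simeq2.902$. The close limit approximation suggested that colliding black holes become unstable at smaller couplings, but it left the lowest threshold unchanged. We prove that this threshold does decrease, without expanding in the separation or truncating in multipoles. As in the close limit study, the background is frozen at a moment of time symmetry. For any axisymmetric or conformally flat vacuum data with a common horizon of area $A$, the critical coupling obeys $\eta_c\le\eta_*A/16\pi$, with equality only for Schwarzschild. The bound also holds for separate horizons, provided the lapse between them is not too small. By the area theorem, these head-on collisions always have a range of couplings in which the binary is unstable and its remnant is stable. With an explicit lapse, we further prove $\eta_c<\eta_*M^2$ for Brill-Lindquist data of total mass $M$, for any number of holes, any masses and any separations.
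\end{abstract}

\maketitle

\head{I. Introduction.}
Gravitational waves from merging black holes (BHs)~\cite{LIGO} allow us to confront General Relativity (GR) with its alternatives where curvature is large and changes quickly. The most distinctive signatures come from effects that are absent in weak fields and switch on above a threshold. Spontaneous scalarization is one of them: a GR solution becomes unstable and grows a scalar field. In Einstein-scalar-Gauss-Bonnet gravity (EsGB), this happens to a Schwarzschild BH of mass $M$ when the coupling $\eta$ exceeds $\eta_*M^2$, where $\eta_*\simeq2.902$~\cite{DY,Silva}.

The threshold of a binary is harder to find. Simulations have shown scalar hair appearing and disappearing during mergers~\cite{SWEY,ER,Elley}. Juli\'e~\cite{Julie} and Capuano {\it et al.}~\cite{Capuano} showed that two individually stable BHs can scalarize during the inspiral. Their adiabatic models truncate the interaction at leading order in the inverse separation. They agree with simulations down to separations of about six times the total mass, and fail closer in~\cite{Capuano}. Quasistationary hair on binary initial data was computed numerically in Ref.~\cite{Nee}, and the Gauss-Bonnet invariant of tidally deformed static BHs was examined in Ref.~\cite{AH}.

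The opposite regime, with both holes inside one horizon, was studied by Annulli~\cite{Annulli} with the close limit approximation (CLAP)~\cite{PP}. That work considers a frozen equal-mass binary, to second order in the separation $Z_0$ and one multipole at a time. It finds that some bound states with $\ell\ge1$ move to lower couplings, and argues that a binary can scalarize even when its remnant cannot. However, these states start at $\eta/M^2\ge8.28$, while the instability begins with the $\ell=0$ state, which does not move at that order. The calculation therefore does not decide whether the onset is lowered. The effect of multipole mixing was left open.

Here we show that the onset is lowered. Theorem~\ref{th1} bounds the threshold by the horizon area, and this permits a comparison with the remnant. Theorem~\ref{th2} bounds it by the total mass for all Brill-Lindquist (BL) configurations. To our knowledge, these are the first rigorous comparisons between the thresholds of a binary and of an isolated BH. Our tools come from the study of level sets of harmonic functions. Combining the Bochner and Gauss-Bonnet formulas on such sets is due to Stern~\cite{Stern}, and the completion of the square in Appendix~\ref{appA} follows Refs.~\cite{MW,AMO,Miao}. The convexity property in Appendix~\ref{appC} belongs to the monotonicity formulas of Refs.~\cite{Colding,AM}. What we add are sharp weighted lower bounds on the squared curvature, and the eigenvalue inequalities they imply.

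We set $G=c=1$.

\head{II. Einstein-scalar-Gauss-Bonnet gravity.}
In the conventions of Ref.~\cite{Annulli}, the action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-\frac12(\nabla\Phi)^2+\frac\eta4\mathfrak f(\Phi)\rgb\Big],
\end{equation}
where $\rgb$ is the Gauss-Bonnet invariant. We take $\eta>0$ and any coupling function with $\mathfrak f'(0)=0$ and $\mathfrak f''(0)=1$. Every vacuum solution of GR then solves the theory with $\Phi=0$. Linear scalar perturbations decouple from those of the metric and obey
\begin{equation}\label{KG}
\square\Phi+\frac\eta4\rgb\,\Phi=0 .
\end{equation}

\head{III. Binary black hole spacetime.}
BHs momentarily at rest are described by a three-manifold $(\Sigma,\gamma)$ with zero extrinsic curvature and ${}^3R=0$. From now on $D$, $\Delta$ and $R_{ij}$ refer to $\gamma$. We assume that $\Sigma$ is diffeomorphic to $\mathbb R^3$ minus finitely many disjoint balls, and that $\gamma_{ij}=\delta_{ij}+O_2(r^{-\sigma})$ at infinity, with $\sigma>1/2$. The boundary $\partial\Sigma$ is a nonempty minimal surface, which we call the horizon. The region outside an outermost horizon always has this topology~\cite{HI}. We write $A$ for the total horizon area and $\Mirr^2=A/16\pi$.

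We consider two classes of data:
\begin{itemize}
\item[(a)] {\it Axisymmetric}: the balls are centered on an axis, and $\gamma$ is invariant under rotations about it.
\item[(b)] {\it Conformally flat}: $\Sigma$ is an exterior region of Euclidean space, and $\gamma=\psi^4\delta$.
\end{itemize}
Class (a) allows arbitrary axisymmetric gravitational waves. Class (b) contains the Misner data~\cite{Misner} and the BL data~\cite{BL},
\begin{equation}\label{BL}
\psi=1+v,\qquad v=\sum_{i=1}^n\frac{m_i}{2|{\bf R}-{\bf R}_i|},
\end{equation}
whose ADM mass is $M=\sum m_i$.

We use zero shift and the lapse defined by
\begin{equation}\label{lapse}
\Delta N=0,\qquad N|_{\partial\Sigma}=0,\qquad N\to1\ \text{at infinity}.
\end{equation}
This lapse keeps the slicing maximal to first order in time, and it is the static lapse for Schwarzschild. It behaves as $N=1-C/r+O_2(r^{-1-\sigma'})$ for some $\sigma'>0$, where $C>0$ is the capacity of the horizon~\cite{Miao}. The flux through any regular level set $\Sigma_\tau=\{N=\tau\}$ is
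\begin{equation}\label{flux}
\int_{\Sigma_\tau}|DN|\,dA=4\pi C .
\end{equation}

On the initial slice of the vacuum spacetime, the magnetic part of the Weyl tensor vanishes and the electric part equals $R_{ij}$. Hence, exactly,
\begin{equation}\label{GBvac}
\rgb=8R_{ij}R^{ij}.
\end{equation}
Reference~\cite{Annulli} instead evaluates $\rgb$ on the static metric $-N^2dt^2+\gamma$, which in general is not Ricci flat. That prescription gives
\begin{equation}\label{GBfro}
\rgb=8N^{-1}R^{ij}D_iD_jN .
\end{equation}
We use the vacuum value \eqref{GBvac} throughout. Theorem~\ref{th2} holds for both.

\head{IV. Scalar instabilities.}
On the initial slice, Eq.~\eqref{KG} reads
\begin{equation}\label{wave}
\partial_t^2\Phi=ND_i(ND^i\Phi)+\frac\eta4N^2\rgb\,\Phi .
\end{equation}
As in Ref.~\cite{Annulli}, we freeze the coefficients of this equation and look for modes growing as $e^{\omega_It}$. Its static form is the linearization of the quasistationary equation of Ref.~\cite{Nee} on these data. Freezing is the only approximation we make in Eq.~\eqref{KG}.

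\head{Boundary conditions.}
The right-hand side of Eq.~\eqref{wave} is $-\mathcal H\Phi$, where $\mathcal H$ is the self-adjoint operator on $L^2(N^{-1}dV)$ with quadratic form
\begin{equation}\label{energy}
E_\eta[\Phi]=\int_\Sigma N\Big(|D\Phi|^2-\frac\eta4\rgb\Phi^2\Big)dV .
\end{equation}
Trial functions need not vanish on the horizon. Indeed, by Eq.~\eqref{flux}, a cutoff that is linear in $\ln N$ removes the horizon at an arbitrarily small cost in energy. Likewise, a $1/r$ tail can be cut off at large radius.

The potential $N^2\rgb$ tends to zero at the horizon and at infinity, so the negative spectrum of $\mathcal H$ is discrete. Growing modes thus exist precisely for $\eta>\eta_c$, where
\begin{equation}\label{etac}
\eta_c=\inf\{\eta>0:\ E_\eta[\Phi]<0\text{ for some }\Phi\}.
\end{equation}
This definition includes all multipoles and their mixing.

\head{Isolated black hole scalar bound state.}
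For Schwarzschild, let $x=1-N^2=2M/r$. A static spherical solution $F(x)$ obeys
\begin{equation}\label{ODE}
\big[(1-x)F_x\big]_x+\lambda x^2F=0,\qquad F(0)=0,
\end{equation}
with $\lambda=3\eta/4M^2$, and is regular at $x=1$. From here on, $\lambda=3\eta_*/4$ denotes the lowest eigenvalue and $F$ its positive eigenfunction, with $F_x(0)=1$. At $\eta=\eta_*M^2$ one has $E_\eta[Fu]=\int NF^2|Du|^2dV\ge0$, so $\eta_c=\eta_*M^2$. In Appendix~\ref{appB} we show that $2.893<\eta_*<2.905$, in agreement with Refs.~\cite{DY,Silva}.

For $0\le\tau\le1$ we put $x=1-\tau^2$ and define
\begin{equation}
a(\tau)=\tau xF^2,\qquad I=\int_0^1\tau x^2F^2d\tau .
\end{equation}
Equation~\eqref{ODE} gives $\int_0^1\tau(dF/d\tau)^2d\tau=3\eta_*I$. On any background we use the trial function $\Phi=F(1-N^2)$. By Eq.~\eqref{flux} and the coarea formula, its gradient energy is
\begin{equation}\label{kin}
\int_\Sigma N|D\Phi|^2dV=12\pi\eta_*CI .
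\end{equation}
It remains to bound the curvature term from below.

\head{Binary black hole spontaneous scalarization.}
Our main result is the following.

\begin{theorem}\label{th1}
Consider data of class (a) or (b), with the lapse \eqref{lapse}. Suppose that the horizon is connected or, more generally, that no two of its components are joined by a path in $\{N<3/10\}$. Then
\begin{equation}\label{main}
\eta_c\le\eta_*\left(\frac{2C\Mirr^2}{C^2+\Mirr^2}\right)^2\le\eta_*\frac{A}{16\pi}.
\end{equation}
Moreover, $\eta_c=\eta_*A/16\pi$ only for Schwarzschild.
\end{theorem}

\begin{proof}
Let $\nu=DN/|DN|$ and $R_{\nu\nu}=R_{ij}\nu^i\nu^j$, and define
\[
P(\tau)=-\int_{\Sigma_\tau}R_{\nu\nu}\,dA,\qquad W_0=\int_{\partial\Sigma}|DN|^2dA .
\]
In Appendices~\ref{appA} and \ref{appB} we prove that
\begin{equation}\label{key}
\int_0^1aP\,d\tau\ge2I\,(W_0+\pi).
\end{equation}
The coarea formula, the Cauchy-Schwarz inequality and Eq.~\eqref{flux} give
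\begin{align*}
\Big(\int_0^1aP\,d\tau\Big)^2&=\Big(\int_\Sigma a(N)R_{\nu\nu}|DN|\,dV\Big)^2\\
&\le4\pi CI\int_\Sigma N\Phi^2R_{\nu\nu}^2\,dV .
\end{align*}
Since $R_{ij}$ is trace free, $R_{ij}R^{ij}\ge\frac32R_{\nu\nu}^2$. Therefore
\[
\frac14\int_\Sigma N\rgb\Phi^2dV\ge\frac{3I(W_0+\pi)^2}{\pi C}.
\]
Comparing with Eq.~\eqref{kin}, we find
\[
\eta_c\le\eta_*\left(\frac{2\pi C}{W_0+\pi}\right)^2 .
\]
The Cauchy-Schwarz inequality on the horizon gives $W_0\ge(4\pi C)^2/A=\pi C^2/\Mirr^2$, which proves the first inequality in \eqref{main}. The second follows from $2C\Mirr\le C^2+\Mirr^2$. The case of equality is treated at the end of Appendix~\ref{appA}.
\end{proof}

Theorem~\ref{th1} covers every BL binary with a common horizon, for any mass ratio. This includes the whole regime $Z_0\lesssim0.4M$ in which the holes of Ref.~\cite{Annulli} share a horizon.

The hypothesis on separate horizons can be checked explicitly for Misner data. In bispherical coordinates $(\mu,\vartheta)$, with throats at $\mu=\pm\mu_0$, the lapse \eqref{lapse} is
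\[
N=\frac{\sum_k(-1)^kw_k}{\sum_kw_k},\quad w_k=[\cosh(\mu+2k\mu_0)-\cos\vartheta]^{-1/2},
\]
with $k\in\mathbb Z$. On the plane $\mu=0$, which separates the throats, $w_k/w_0\le{\rm sech}\,k\mu_0$. For $\mu_0\ge2.1$ the odd terms add up to less than $w_0/2$. Then $N>1/3$ on this plane, and the theorem applies.

A bound by the ADM mass would not suffice for a comparison with the remnant, which is lighter because energy is radiated. The bound by the area does suffice.

\begin{corollary}
Take axisymmetric data as in Theorem~\ref{th1}, other than Schwarzschild, whose horizon is outermost. Assume that their GR evolution obeys weak cosmic censorship and settles to one Schwarzschild BH of mass $M_f$. Then $\eta_c<\eta_*M_f^2$. For every coupling in the nonempty range
\begin{equation}\label{window}
\eta_c<\eta\le\eta_*M_f^2,
\end{equation}
the frozen initial configuration has a growing scalar mode and the remnant has none.
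\end{corollary}

\begin{proof}
An outermost minimal surface has no more area than any surface enclosing it~\cite{HI}. The initial section of the event horizon therefore has area at least $A$. By the area theorem~\cite{Hawking}, $16\pi M_f^2\ge A$, and Theorem~\ref{th1} gives $\eta_c<\eta_*M_f^2$.
\end{proof}

\head{Arbitrary separations.}
The horizons of BL data are not known in closed form. There is, however, an explicit harmonic lapse,
\begin{equation}\label{N0}
N=\frac{1-v}{1+v}\qquad\text{on }\ \Sigma=\{v\le1\},
\end{equation}
with $C=M$. Keeping only the monopole of $v$ in it gives the lapse of Ref.~\cite{Annulli}. As in that work, the surface $N=0$ coincides with the horizon only for a single BH. With this choice, no condition on the separations is needed.

\begin{theorem}\label{th2}
Take BL data with $n\ge2$ distinct punctures, arbitrary masses $m_i>0$ and the lapse \eqref{N0}. For either prescription \eqref{GBvac} or \eqref{GBfro},
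\begin{equation}
\eta_c<\eta_*M^2 .
\end{equation}
For equal masses at ${\bf R}_{1,2}=(0,0,\pm Z_0)$, with the prescription \eqref{GBvac} and $Z_0/M$ sufficiently small,
\begin{equation}\label{quartic}
\eta_c\le\eta_*M^2\big[1-9.7\,(Z_0/M)^4\big].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}. It shows that every shell between two level sets of $N$ contains at least as much integrated curvature as the corresponding shell in Schwarzschild. The reduction \eqref{quartic} is quadratic in the quadrupole moment, so a calculation to order $Z_0^2$ cannot detect it.

\head{V. Conclusions.}
Among the data of Theorem~\ref{th1} with a given horizon area, the Schwarzschild BH is the hardest to scalarize. Any deformation lowers the threshold of the fundamental mode, and the constant in the bound cannot be improved. For head-on collisions this establishes the range \eqref{window}, whose existence was suggested in Ref.~\cite{Annulli}.

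These results concern the linear onset on a frozen, time-symmetric background. They do not determine how much the field grows before the remnant settles, and they do not include spin or orbital motion. For separate horizons joined within $\{N<3/10\}$ we have not proved the area bound; for BL data in that range we have only the mass bound of Theorem~\ref{th2}. Finally, we compare the binary with a single BH of the same total area or mass. For wide binaries, the adiabatic models of Refs.~\cite{Julie,Capuano} give smaller estimates, set by the individual masses. Our bounds hold in the close regime where those models no longer apply.

\appendix

\section{The curvature inequality}\label{appA}

Here we prove \eqref{key}. Primes denote derivatives with respect to $\tau$.

\head{A multiplier.}
Let
\[
b=\frac{4\tau}{1-\tau^2},\quad z_1=\frac1{(1+\tau)^2},\quad z_2=\frac{1+\tau^2}{(1-\tau^2)^2}.
\]
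Both $z_i$ are annihilated by $Lz=z''-\frac32(bz)'+\frac34b^2z$. Define
\begin{align}
\varphi={}&z_1\Big[3I-6\int_0^\tau a(s)s^2ds\Big]\nonumber\\
&+6z_2\int_\tau^1a(s)s(1-s)\,ds,\label{phi}
\end{align}
and $j=\varphi-a$. Since $a=O((1-\tau)^3)$, both functions are smooth on $[0,1]$. The identities
\begin{align*}
\tau^2z_1+\tau(1-\tau)z_2&=b/4,\\
\tau^2z_1'+\tau(1-\tau)z_2'&=b^2/4
\end{align*}
give $L\varphi=-\frac32(ba)'+\frac34b^2a$. Hence $\zeta=\varphi'-\frac32bj$ satisfies
\begin{equation}\label{zeta}
\zeta'=-\tfrac34b^2j,\qquad\zeta(0)=-6I .
\end{equation}
Exchanging the order of integration in \eqref{phi}, we also get
\begin{equation}\label{intj}
\int_0^1j=\frac12\int_0^1(1+3\tau^2)a,\qquad\int_0^1(2a-j)=\frac{3I}2 .
\end{equation}
We need two further properties, proved in Appendix~\ref{appB}.

\begin{lemma}
(i) $j>0$ on $[0,1)$. (ii) $\int_0^T(2a-j)\,d\tau>0$ for $3/10\le T\le1$.
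\end{lemma}

\head{Level set identities.}
By Sard's theorem, almost every level set is regular. Let $q=|DN|$. Let $h$ be the second fundamental form of $\Sigma_\tau$ with respect to $\nu$, with trace $H$ and trace-free part $\mathring h$. Since $N$ is harmonic, $\partial_\nu q=-Hq$. Define
\begin{align*}
W&=\int_{\Sigma_\tau}q^2,&Y&=\int_{\Sigma_\tau}Hq,&J&=\int_{\Sigma_\tau}H^2,\\
B&=\int_{\Sigma_\tau}|\mathring h|^2,&X&=\int_{\Sigma_\tau}(H-bq)^2.
\end{align*}
Then
\begin{equation}\label{square}
J=X+2bY-b^2W .
\end{equation}
The divergence theorem for the Lipschitz field $q\,DN$ shows that $W$ is absolutely continuous, with $W'=-Y$ and $W(0)=W_0$. As $\tau\to1$, the expansion of $N$ gives $W=O((1-\tau)^2)$ and $Y=O(1-\tau)$, while $J$, $B$ and $P$ stay bounded.

The Gauss equation with ${}^3R=0$ and the Gauss-Bonnet theorem give
\begin{equation}\label{gauss}
P=2\pi\chi-\tfrac14J+\tfrac12B,
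\end{equation}
where $\chi$ is the Euler characteristic of $\Sigma_\tau$.

Next let $q_\delta=(q^2+\delta)^{1/2}$ with $\delta>0$. At regular points, $|D^2N|^2-|Dq|^2\ge q^2|h|^2$. The Bochner formula therefore yields
\[
\Delta q_\delta\ge q^2\big(|h|^2+R_{\nu\nu}\big)/q_\delta .
\]
At critical points $\Delta q_\delta\ge0$, so the inequality holds there with the right-hand side set to zero.

Multiply by $\varphi(N)$, which is positive by the Lemma, and integrate by parts over $\{N<\tau_1\}$, with $\tau_1$ close to 1. The horizon gives no boundary term, because $H=0$ there. In the bulk, $DN\cdot Dq_\delta=-Hq^3/q_\delta$. Now let $\delta\to0$. The term in $|h|^2$ converges monotonically, and the others by dominated convergence, since $|Hq|\le|D^2N|$. The outer boundary term becomes $-\varphi Y$ at $\tau_1$, and vanishes as $\tau_1\to1$. With $|h|^2=\frac12H^2+|\mathring h|^2$ and the coarea formula, we obtain
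\begin{equation}\label{bochner}
\int_0^1\varphi P\ge\int_0^1\Big[\varphi\big(\tfrac12J+B\big)-\varphi'Y\Big].
\end{equation}
This argument also shows that $J$ and $B$ are integrable in $\tau$.

Write $3a=\varphi+(2a-j)$. Use \eqref{bochner} for the first part and \eqref{gauss} for the second. The total coefficient of $J$ is $\frac34j$. By Eqs.~\eqref{square} and \eqref{zeta},
\[
\tfrac34jJ-\varphi'Y=\tfrac34jX+(\zeta W)' .
\]
Since $\zeta W\to0$ as $\tau\to1$, we arrive at
\begin{align}
3\int_0^1aP\ge6IW_0+\int_0^1\Big[&2\pi(2a-j)\chi+\tfrac34jX\nonumber\\
&+\big(2a+\tfrac12j\big)B\Big].\label{master}
\end{align}

\head{Topology of the level sets.}
Write $\chi=2c-2g$, where $c$ is the number of components of $\Sigma_\tau$ and $g$ is their total genus. In both classes of data,
\begin{equation}\label{genus}
B\ge8\pi g .
\end{equation}

In class (a), each component is a surface of revolution, hence a sphere or a torus. A torus would bound a solid torus disjoint from the axis. Every horizon meets the axis, so this solid torus would lie in $\Sigma$. Then $N$ would be constant on it by the maximum principle, which is impossible. Thus $g=0$.

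In class (b), $B$ is conformally invariant and can be computed in flat space. There $B=\frac12\int H_0^2\,dS-4\pi\chi$, with $H_0$ the Euclidean mean curvature. Willmore's inequality, $\int H_0^2\,dS\ge16\pi$ for each closed component, gives \eqref{genus}.

By the maximum principle, $\{N>\tau\}$ is connected and every component of $\{N<\tau\}$ contains a horizon. Each component of $\Sigma_\tau$ separates $\Sigma$, so $c(\tau)$ equals the number of components of $\{N<\tau\}$. It is therefore nonincreasing, and equals 1 near $\tau=1$. Consequently, $c-1$ is a sum of indicator functions of intervals $(0,T_i)$, one for each horizon component beyond the first. The hypothesis of Theorem~\ref{th1} says that every $T_i\ge3/10$.

Since $j>0$, Eq.~\eqref{genus} gives $4\pi(2a-j)g\le aB$. Inserting these facts and \eqref{intj} into \eqref{master}, we find
\begin{align}
3\int_0^1aP\ge{}&6I(W_0+\pi)+4\pi\sum_i\int_0^{T_i}(2a-j)\nonumber\\
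&+\int_0^1\Big[\tfrac34jX+\big(a+\tfrac12j\big)B\Big].\label{final}
\end{align}
By the Lemma, all terms after the first are nonnegative. This proves \eqref{key}.

\head{Equality.}
Suppose that $\eta_c=\eta_*A/16\pi$. Then the extra terms in \eqref{final} vanish, so the horizon is connected and $X=B=0$ for almost every $\tau$. By continuity, $H=bq$ and $\mathring h=0$ wherever $q>0$. Equality in $W_0\ge(4\pi C)^2/A$ makes $q$ a constant $q_0>0$ on the horizon.

Along the flow of $DN/q^2$ we have $q'=-bq$, so $q=q_0(1-\tau^2)^2$. The flow thus meets no critical point and sweeps out $\Sigma$. The induced metrics obey $\gamma_\tau'=b\gamma_\tau$, whence
\[
\gamma=\frac{d\tau^2}{q_0^2(1-\tau^2)^4}+\frac{\gamma_0}{(1-\tau^2)^2}.
\]
Finally, ${}^3R=0$ forces $\gamma_0$ to be round with curvature $4q_0^2$. This is the Schwarzschild metric of mass $1/(4q_0)$.

\section{Proof of the Lemma}\label{appB}

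All decimal numbers below follow from the displayed formulas by elementary arithmetic.

\head{The bound state.}
Equation~\eqref{ODE} is equivalent to $F=\lambda\mathcal TF$, where
\[
(\mathcal Tf)(x)=-\int_0^1\ln[1-\min(x,\xi)]\,\xi^2f(\xi)\,d\xi .
\]
The operator $\mathcal T$ is compact, self-adjoint and positive on $L^2(x^2dx)$, and maps this space boundedly into $C[0,1]$. Its largest eigenvalue, $1/\lambda$, is simple. Hence $(\lambda\mathcal T)^nx$ converges uniformly to a positive multiple of $F$. Since
\[
\mathcal Tx^i=\frac1{i+3}\sum_{k=1}^{i+3}\frac{x^k}k,
\]
these iterates are polynomials with nonnegative coefficients. They are uniformly bounded on the unit disc, so by Vitali's theorem $F=\sum_{k\ge1}d_kx^k$ with all $d_k\ge0$.

Put $u_k=kd_k$. Integrating \eqref{ODE} once gives
\begin{equation}\label{rec}
u_k=1-\lambda\sum_{i\le k-4}\frac{d_i}{i+3}=\lambda\sum_{i\ge k-3}\frac{d_i}{i+3}.
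\end{equation}
In particular, $u_k$ is nonincreasing, $u_1=\dots=u_4=1$, and
\begin{align*}
u_5&=1-\tfrac14\lambda,&u_6&=1-\tfrac7{20}\lambda,\\
u_7&=1-\tfrac{73}{180}\lambda,&u_8&=1-\tfrac{139}{315}\lambda .
\end{align*}

The trial function $x+x^3$ in the Rayleigh quotient of \eqref{ODE} gives $\lambda\le819/376<2.1782$. For a lower bound, let $f=\sum_{k\le8}d_kx^k$, with the above coefficients evaluated at $\lambda_0=2.17$. Then
\[
-[(1-x)f_x]_x=\lambda_0x^2\sum_{k\le4}d_kx^k+8u_8x^7\ge\lambda_0x^2f,
\]
because $8u_8>0.339$ and $\lambda_0(d_5+\dots+d_8)<0.335$. Multiplying by $F$ and integrating gives $\lambda\ge\lambda_0$. Thus
\begin{equation}\label{lam}
2.17\le\lambda<2.1782 .
\end{equation}

It follows that $d_5+\dots+d_8<0.1541$ and $u_9=u_8-\lambda u_5/40<0.018$. Equation~\eqref{rec} also gives
\[
u_{k+3}\le\lambda u_k\sum_{i\ge k}\frac1{i(i+3)}\le\frac{\lambda u_k}k,
\]
so $d_{k+3}\le0.182\,d_k$ for $k\ge9$. Therefore
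\[
\sum_{k\ge9}d_k\le\frac{0.018}{0.818}\Big(\frac19+\frac1{10}+\frac1{11}\Big)<0.007,
\]
and $F(1)^2<(25/12+0.1611)^2<5.04$.

Now write $F^2=\sum_{m\ge2}e_mx^m$, with $e_m\ge0$. We have $(e_2,\dots,e_5)=(1,1,\frac{11}{12},\frac56)$ and, by \eqref{lam},
\begin{align*}
e_6&=2d_5+\tfrac{13}{36}\in[0.543,\,0.5442],\\
e_7&=2d_6+d_5+\tfrac16\in[0.336,\,0.3384],\\
e_8&=2d_7+d_6+\tfrac23d_5+\tfrac1{16}\in[0.196,\,0.1979].
\end{align*}
Let $\bar e_m=e_m$ for $m\le5$, and let $\bar e_6,\bar e_7,\bar e_8$ be the lower endpoints above. Then $\sum_{m\le8}\bar e_m=4.825$, so
\begin{equation}\label{rem}
\sum_{m=6}^8(e_m-\bar e_m)<0.006,\qquad\sum_{m\ge9}e_m<0.215 .
\end{equation}

\head{Part (i).}
Let $p=\tau(1+\tau)^2$ and $w(\xi)=\sqrt{1-\xi}/(1+\sqrt{1-\xi})$. In the variable $x=1-\tau^2$, Eq.~\eqref{phi} becomes
\begin{align*}
(1+\tau)^2j={}&\frac32\int_0^1\xi^2F^2d\xi-3\int_x^1\xi(1-\xi)F^2d\xi\\
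&-pxF^2+\frac{3(1+\tau^2)}{(1-\tau)^2}\int_0^x\xi^2F^2w\,d\xi .
\end{align*}
The function $w$ is concave, so on $[0,x]$ it lies above its chord:
\[
w(\xi)\ge\frac\tau{1+\tau}+\frac{1-\tau}{2(1+\tau)}\Big(1-\frac\xi x\Big).
\]
Integrating term by term gives $(1+\tau)^2j\ge\sum_me_mg_m$, where
\begin{align*}
(m+3)g_m={}&\frac{3m}{2(m+2)}\\
&-x^{m+1}\Big[mp-\frac{3x}{m+2}-\frac{3x(2-x)}{2(m+4)}\Big].
\end{align*}
The identity
\[
4-(1+2\sqrt2)x-p=(1-\tau)(\tau+1-\sqrt2)^2
\]
shows that $p\le\bar p=4-3.828x$. In particular, $g_m\ge-x^{m+1}\bar p$. We use this crude bound for the two remainders in \eqref{rem}. Since $x^7\bar p<1/3$ on $[0,1]$, the first costs at most $0.002$. The second costs at most $0.215\,x^{10}\bar p$. Moreover,
\[
\sum_{m=2}^8\frac{3m\,\bar e_m}{2(m+2)(m+3)}>0.671 .
\]
Hence $(1+\tau)^2j\ge0.669-\Pi(x)$, with
\begin{align*}
\Pi={}&\sum_{m=2}^8\frac{\bar e_mx^{m+1}}{m+3}\Big[m\bar p-\frac{3x}{m+2}-\frac{3x(2-x)}{2(m+4)}\Big]\\
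&+0.215\,x^{10}\bar p .
\end{align*}
Expanding and rounding every coefficient upward, we get $\Pi\le\bar\Pi$, where
\begin{align*}
\bar\Pi={}&1.6x^3+0.219x^4+0.06x^5-0.6x^7\\
&-0.468x^8-0.341x^9+0.31x^{10}-0.82x^{11}.
\end{align*}

For $x\le0.7$, the first three terms add up to less than $0.62$, and the others have a nonpositive sum. For $x\ge0.7$,
\begin{align*}
\bar\Pi_{xx}\le{}&9.6x+2.628x^2+1.2x^3\\
&-25.2x^5-26.208x^6-24.552x^7 .
\end{align*}
The right-hand side is negative at $x=0.7$, and is decreasing after division by $x^4$. So $\bar\Pi$ is concave on $[0.7,1]$ and lies below its tangent at $x=0.83$. At that point $\bar\Pi<0.653$ and $0<\bar\Pi_x<0.05$, which gives $\bar\Pi<0.662$ on $[0.7,1]$. Thus $(1+\tau)^2j>0.007$ on $[0,1)$.

\head{Part (ii).}
For $T\ge3/10$, part (i) and Eq.~\eqref{intj} give
\begin{align*}
\int_0^T(2a-j)&\ge2\int_0^{3/10}a-\frac12\int_0^1(1+3\tau^2)a\\
&=\sum_me_m\Big[\frac3{4(m+3)}-\frac{0.91^{m+2}}{m+2}\Big].
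\end{align*}
For $m=2,3,4,5$ the brackets exceed $-0.0215$, $0$, $0.0124$ and $0.0199$, respectively. They remain positive for larger $m$, because $(m+2)/(m+3)$ increases and $0.91^{m+2}$ decreases. The sum therefore exceeds $0.006$.

\section{Brill-Lindquist data}\label{appC}

Here we prove Theorem~\ref{th2}. The function \eqref{N0} is harmonic for $\gamma$, because $N\psi=1-v$ is harmonic in flat space. Equation~\eqref{kin} holds with $C=M$, so the gradient energy of our trial function is the same as for a single BH. It remains to compare the functions $V$ defined by
\[
\int_0^sV(s')\,ds'=\frac18\int_{v<s}N\rgb\,dV,\qquad0<s\le1 .
\]
In this appendix, primes on functions denote $d/ds$, and $\psi=1+s$ on the level set $\{v=s\}$.

\head{Convexity.}
Using flat derivatives $\partial$ and the flat area element $dS$, let
\[
U(s)=\int_{v=s}|\partial v|^3dS .
\]
Let $v_{ee}$ be the second derivative of $v$ in the direction $e=\partial v/|\partial v|$. The critical set of $v$ has measure zero. Applying the divergence theorem on $\{v<s\}$ to $|\partial v|^2\partial v$ and to $\partial|\partial v|^2$ shows that $U$ and $U'$ are absolutely continuous, with
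\[
U'=2\int_{v=s}|\partial v|\,v_{ee}\,dS,\quad U''=2\int_{v=s}\frac{|\partial^2v|^2}{|\partial v|}\,dS
\]
almost everywhere. Since $\partial^2v$ is trace free, $|\partial^2v|^2\ge\frac32v_{ee}^2$. The Cauchy-Schwarz inequality then gives $U'^2\le\frac43UU''$, which means that $y=U^{1/4}$ is convex.

As $s\to0$, the ratio $y/s$ tends to $y_0=(8\pi/M)^{1/4}$. Convexity thus implies
\begin{equation}\label{conv}
y''\ge0,\qquad y'\ge y/s\ge y_0 .
\end{equation}

\head{Comparison.}
The Ricci tensor of $\psi^4\delta$ is
\[
R_{ij}=-\frac2\psi\partial_i\partial_jv+\frac6{\psi^2}\partial_iv\,\partial_jv-\frac2{\psi^2}|\partial v|^2\delta_{ij}.
\]
For the prescription \eqref{GBvac}, squaring and integrating over $\{v=s\}$ gives
\begin{align}
V&=\frac{2N}\psi\Big(\frac U{\psi^3}\Big)''\nonumber\\
&=\frac{8N}{\psi^4}\Big[y^3y''+3y^2\Big(y'-\frac y\psi\Big)^2\Big].\label{V1}
\end{align}
For the prescription \eqref{GBfro}, the Bianchi identity $D_iR^{ij}=0$ turns the volume integral into the flux of $R^{ij}D_jN$ through $\{v=s\}$. This flux equals $2\psi^{-1}(U/\psi^4)'$, and so
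\begin{equation}\label{V2}
V=\frac8{\psi^5}\Big[y^3y''+3y^2\Big(y'-\frac y\psi\Big)\Big(y'-\frac{2y}\psi\Big)\Big].
\end{equation}
By \eqref{conv}, $y'-y/\psi\ge y/(s\psi)$ and $y'-2y/\psi\ge(1-s)y/(s\psi)$. In both cases, therefore,
\begin{equation}
V\ge V_0=\frac{192\pi}M\,\frac{s^2(1-s)}{\psi^7}.
\end{equation}
The function $V_0$ is the value for a single BH of mass $M$, for which $y=y_0s$.

Suppose that $V=V_0$ almost everywhere. Then $y''=0$, and hence $|\partial^2v|^2=\frac32v_{ee}^2$ at large distances. The distant level sets are then umbilic, with $|\partial v|$ constant on each, so they are concentric spheres. By analyticity $v$ has a single pole, contrary to $n\ge2$. Thus
\begin{equation}\label{ratio}
\frac{\eta_c}{\eta_*M^2}\le\frac{\int_0^1V_0F^2ds}{\int_0^1VF^2ds}<1 .
\end{equation}

\head{Close limit.}
For equal masses, let $\rho=M/2R$ and $\varepsilon=(2Z_0/M)^2$. Then $v=\rho+\varepsilon\rho^3P_2+\varepsilon^2\rho^5P_4+\dots$, where $P_\ell(\cos\theta)$ are Legendre polynomials, and
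\[
U=\frac2M\int d\Omega\;\frac{\rho^4}{v_\rho}\Big(v_\rho^2+\frac{v_\theta^2}{\rho^2}\Big)^2\Big|_{v=s}.
\]
Put $z=\varepsilon s^2P_2$. To second order in $\varepsilon$, and up to a term proportional to $P_4$, the integrand is
\[
s^4\big[1+5z-9z^2+2\varepsilon^2s^4(\partial_\theta P_2)^2\big].
\]
The angular averages of $P_2$ and $P_4$ vanish, while those of $P_2^2$ and $(\partial_\theta P_2)^2$ are $1/5$ and $6/5$. Hence
\[
U=\frac{8\pi}Ms^4\Big[1+\frac35\varepsilon^2s^4+O(\varepsilon^3s^6)\Big],
\]
where the bracket is analytic in $\varepsilon s^2$. Equation~\eqref{V1} gives, uniformly in $s$,
\[
\frac V{V_0}=1+\varepsilon^2G+O(\varepsilon^3),\quad G=\frac{s^4}5(14+16s+5s^2).
\]

With $s=(1-\tau)/(1+\tau)$, the weight $V_0F^2ds$ is proportional to $\tau x^2F^2d\tau$. Both $G$ and $F/x$ increase with $x$. By Chebyshev's integral inequality, the mean of $G$ in this weight is at least its mean in the normalized weight $10\tau x^4d\tau$, namely
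\[
2\int_0^1\tau(1-\tau)^8(14+16s+5s^2)\,d\tau .
\]
The weight $\tau(1-\tau)^8$ has total mass $1/90$ and mean $\tau=2/11$, where $s=9/13$. The last factor is convex in $\tau$. By Jensen's inequality, the expression is at least
\[
\frac1{45}\Big(14+\frac{144}{13}+\frac{405}{169}\Big)>0.61 .
\]
Since $0.61\,\varepsilon^2=9.76\,(Z_0/M)^4$, Eq.~\eqref{ratio} gives \eqref{quartic} for small $Z_0/M$.

\end{document}
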